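\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=false]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Lattice maps with zero algebraic entropy]
{On the classification of lattice maps with zero algebraic entropy in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify by algebraic entropy the lattice maps
$$
T_ix_i=F_i(x_1,\dots,x_d),\qquad i=1,\dots,d,\qquad d\ge3,
$$
with fields on the facets of the cubic lattice. The $F_i$ are arbitrary algebraic functions with $\partial F_i/\partial x_i\not\equiv0$, subject to an open condition which says that three of the fields interact. No consistency is assumed. For $d=3$ the entropy vanishes if and only if the map is equivalent to the star-triangle map or to the symmetric discrete Darboux system,
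$$
T_ix_i=\frac{x_1+x_2+x_3}{x_jx_k},\qquad\qquad
T_ix_i=\frac{x_i+x_jx_k}{\sqrt{1-x_j^2}\sqrt{1-x_k^2}}.
$$
For $d\ge4$ the entropy is positive unless the three fields form a closed 3D subsystem.
\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of why discrete integrable systems are so rare in dimension three and seem to be absent in dimension four.

Classification results in this area mostly rest on \emph{multidimensional consistency} \cite{DDG}. They cover quad-equations \cite{ABS}, equations of octahedron type \cite{ABS2} and symmetric multi-affine equations on the cube \cite{TW}. For 3D maps with fields on faces, Petrera and Suris \cite{PS} proved that a 4D consistent map which is tangent to the identity and has non-zero mixed quadratic terms is the symmetric discrete Darboux system. They left open the maps far from the identity, such as the star-triangle map, and all higher dimensions.

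Consistency is an additional structure, so such results do not exclude that the scarcity of examples is caused by the definition. We use instead the vanishing of the \emph{algebraic entropy} \cite{Ve,BV}, that is, subexponential growth of the degrees of the iterates. This is a property of one map on its own lattice. For lattice equations it was introduced in \cite{TGR,Vi}. It has been used to test given equations and to search through finite-parameter families \cite{HV}, and rigorous degree computations exist for classes of quad-equations \cite{RT,Ma}. We know of no earlier classification by entropy in a class of lattice maps of unrestricted degree.

We obtain such a classification for algebraic maps of any dimension $d\ge3$ in which three fields interact. The interaction condition is the coordinate-free form of the condition on mixed terms in \cite{PS}. Theorem \ref{th1} says that in dimension three exactly two such maps have zero entropy: the star-triangle map and the symmetric discrete Darboux system. Thus 4D consistency is a consequence of slow growth. Theorem \ref{th2} says that nothing new exists in higher dimensions.

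The reason for this rigidity is that, for $d\ge3$, the initial data supply a free parameter to every cell of a boundary line or plane. We therefore classify successively on a line, on a plane and on a cube. The main tool is Lemma \ref{l:conf}, which derives a form of singularity confinement \cite{GRP} from zero entropy. As in Halburd's method \cite{Ha,Ma}, we count preimages of special values, but we do not need to know all singularity patterns.

\section{The zero entropy property}

Let $\NN=\{0,1,\dots\}$. For $n\in\NN^d$, the cube $n$ is $n+[0,1]^d$, and the field $x_i(n)$ sits on its facet through $n$ orthogonal to $e_i$. (For $d=3$, our $x_i$ is the $x_{jk}$ of \cite{PS}.) The \emph{inputs} $x_i=x_i(n)$ and the \emph{outputs} $\wt x_i=T_ix_i=x_i(n+e_i)$ of a cube are related by
\begin{equation}\label{map}
\wt x_i=F_i(x_1,\dots,x_d),\qquad \partial F_i/\partial x_i\not\equiv0,
\end{equation}
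where the $F_i$ are algebraic functions over $\CC$.

The \emph{initial data} $x_i(n)$, $n_i=0$, are independent variables. Let $\Omega$ be an algebraic closure of the field they generate. For $S\subset\Omega$, let $\cl S$ be the algebraic closure of $\CC(S)$ in $\Omega$. The system is triangular: $x_i(n)$ is algebraic over the initial value $x_i(n-n_ie_i)$ of its line and the other inputs of the earlier cubes on that line, and it does depend on this initial value. Hence the inputs of a cube are algebraically independent, and so are the translated initial data.

The branches of the $F_i$ are to be chosen in the same way at all places. An \emph{evolution} of \eqref{map} is a solution $x_i(n)\in\Omega$ such that every translation $x_i(n)\mapsto x_i(n+m)$, $m\in\NN^d$, extends to a field embedding $\Omega\to\Omega$ over $\CC$. A rational map has exactly one evolution. An algebraic germ at a fixed point defines an evolution by substitution of power series.

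For an initial datum $t$, let $K_t$ be the algebraic closure of the field generated by all the other initial data. For $u\in\Omega$, let $\deg_tu$ be the degree of the irreducible plane curve over $K_t$ which relates $t$ and $u$. The \emph{algebraic entropy} is
$$
\limsup_{N\to\infty}\frac{\log D_N}{N},\qquad
D_N=\max\{\deg_tx_i(n):\ t,\ i,\ |n|\le N\}.
$$
For rational maps, $\deg_t$ differs by at most one from the individual degree of \cite{HMW,Ma}, and we get the usual entropy.

Let $d=3$ and $\{i,j,k\}=\{1,2,3\}$. The star-triangle map \cite{Ka,DDG} can be written as
\begin{equation}\label{ST}
\wt x_i=\frac{x_1+x_2+x_3}{x_jx_k}.
\end{equation}
Its form in \cite{PS} is obtained by putting $x_{ij}=\sqrt{-1}/x_k$ for cyclic $(i,j,k)$. The symmetric discrete Darboux system \cite{KS} is
\begin{equation}\label{Dar}
\wt x_i=\frac{x_i+x_jx_k}{\sigma_j\sigma_k},\qquad
\wt\sigma_i=\frac{R}{\sigma_j\sigma_k},
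\end{equation}
where $\sigma_i^2=1-x_i^2$ and $R^2=1-x_1^2-x_2^2-x_3^2-2x_1x_2x_3$. The second equation only coordinates the signs of the square roots. It holds for the branch near $x=0$; compare the coherence condition of \cite{Le}.

Polynomial growth for these two systems is essentially known from combinatorial formulas \cite{CS,KP}. We give a direct proof, in the spirit of discrete line complexes \cite{BS}.

\begin{lemma}\label{l:growth}
Every solution of \eqref{ST} or \eqref{Dar} with independent initial data satisfies $D_N=O(N)$.
\end{lemma}

\begin{proof}
We attach vectors $\psi_i(n)$ to the edges $[n,n+e_i]$, taking linearly independent vectors on the three axes. For \eqref{Dar} put $T_j\psi_i=(\psi_i+x_k\psi_j)/\sigma_k$. This is compatible, since in either order
$$
T_jT_k\psi_i=\frac{\sigma_i^2\psi_i+(x_k+x_ix_j)\psi_j+(x_j+x_ix_k)\psi_k}{R\sigma_i}.
$$
For \eqref{ST} put $\psi_i=T_if-f$, where $T_iT_jf-f=\sqrt{-1}\,(T_jf-T_if)/x_k$ for cyclic $(i,j,k)$. This is compatible too, with $T_1T_2T_3f=\sum x_iT_if/\sum x_i$. In both cases a face maps $(\psi_i,\psi_j)$ to $(T_j\psi_i,T_i\psi_j)$ by an invertible matrix without zero entries. The lines spanned by these four vectors have cross-ratio $x_k^2$ for \eqref{Dar} and $1+x_k^2$ for \eqref{ST}.

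Fix $t$. Work over $K_t$ on the $t$-line, or on the conic $\sigma^2=1-t^2$. A vector on a coordinate plane is affine in the matrix of the face carrying $t$, so its degree is bounded. Let $U_i$ be the span of the $\psi_i(n-le_i)$, $1\le l\le n_i$. The two incoming sides of a rectangle span the same space as the two outgoing sides. Therefore $U_i+U_j$ is spanned by $n_i+n_j$ vectors on coordinate planes, and $U_1+U_2+U_3$ is the span of $|n|$ vectors on the axes. So this sum is direct, and $U_i=(U_i+U_j)\cap(U_i+U_k)$.

The vector $\psi_1(n)$ has a non-zero component along $\psi_1(n_1,0,0)$, so it lies outside $U_1+U_2+U_3$. It follows that
$$
\Omega\psi_1(n)=\big(U_2+\Omega\psi_1(n_1,0,n_3)\big)\cap\big(U_3+\Omega\psi_1(n_1,n_2,0)\big).
$$
The degree of the Pl\"ucker vector of a sum or intersection of two subspaces is at most the sum of their degrees. Hence the edge lines, and with them $x_k(n)^2$, are rational on our curve and of degree $O(|n|)$.
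\end{proof}

\section{Statement of the classification problem}

We say that $x_1,x_2,x_3$ \emph{interact} if
\begin{equation}\label{int}
\frac{\partial}{\partial x_j}\left(\frac{\partial F_i/\partial x_k}{\partial F_i/\partial x_i}\right)\not\equiv0
\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
This says that $F_i$ is not locally of the form $G(x_j,H(x_i,x_k))$, in which $x_k$ and $x_j$ act on $x_i$ one after the other. For \eqref{ST} and \eqref{Dar} the quotient in \eqref{int} equals $-(x_i+x_j)/x_k$ and $(x_j+x_ix_k)/(1-x_k^2)$, so both satisfy the condition. For a map tangent to the identity, the left-hand side of \eqref{int} at the origin is the coefficient of $x_jx_k$ in $F_i$. Hence all algebraic maps in case (I) of \cite{PS} satisfy it as well.

We classify modulo \emph{point transformations}. These replace each $x_i(n)$ by a non-constant algebraic function of it. The function may depend on the face, but its degree must be bounded. Point transformations preserve \eqref{int} and change $D_N$ by a bounded factor.

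\begin{theorem}\label{th1}
Let $d=3$ and let \eqref{int} hold. An evolution of \eqref{map} has zero entropy if and only if a point transformation turns it into a solution of the star-triangle map \eqref{ST} or of the symmetric discrete Darboux system \eqref{Dar}. In that case $D_N=O(N)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $d\ge4$ and let \eqref{int} hold. If one of $F_1,F_2,F_3$ depends on one of $x_4,\dots,x_d$, then every evolution of \eqref{map} has positive entropy.
\end{theorem}

The ``if'' part of Theorem \ref{th1} and the bound on $D_N$ follow from Lemma \ref{l:growth}. For the rest we fix an evolution with zero entropy satisfying \eqref{int}, in any dimension $d\ge3$.

We use only the cubes $n\in\NN^3\times\{0\}$ and write $x,y,z$ for $x_1,x_2,x_3$. The remaining inputs $w=(x_4,\dots,x_d)$ of these cubes are initial data; for $d=3$ the tuple $w$ is empty. Each lemma also holds after a permutation of the three directions. By translation invariance, an algebraic property established at one place holds at all places.

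\emph{Constant} always means defined over $\CC$. A non-trivial valuation $v$ of $\cl{K,t}$ which is trivial on the algebraically closed field $K$ is the order of a Puiseux \emph{expansion} at some point $t=g$. The \emph{value} of an element is its limit as $t\to g$. If the elements of $S$ have algebraically independent values, then $v$ is trivial on $\cl S$. In particular, if $g$ depends on another independent variable $t'$, then $v$ is also an expansion in $t'$, with $t$ and the remaining variables frozen.

\section{Classification along a line}

The first lemma converts slow growth of the number of branches into birationality.

\begin{lemma}\label{l:chain}
Let $u_0,\dots,u_N$ be tuples of equal length and $p_0,\dots,p_{N-1}$ further tuples in $\Omega$. Suppose that the entries of $u_0,p_0,\dots,p_{N-1}$ are algebraically independent and that $\cl{u_k,p_k}=\cl{u_{k+1},p_k}$. Put
$$
K=\cl{p_0,\dots,p_{N-1}},\qquad E=K(u_0,u_N),\qquad E_k=E\cap\cl{u_k}.
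$$
Then $E_k$ is finitely generated over $\CC$ and $\cl{E_k}=\cl{u_k}$. Moreover, $KE_k=KE_{k+1}$ for all $k$, with at most $\log_2[E:K(u_0)]+\log_2[E:K(u_N)]$ exceptions.
\end{lemma}

\begin{proof}
The group $\mathrm{Gal}(\cl E/E)$ preserves the fields
$$
L_-=\cl{u_0,p_{<k}}=\cl{u_k,p_{<k}},\qquad L_+=\cl{u_N,p_{\ge k}}=\cl{u_k,p_{\ge k}},
$$
and hence their intersection $\cl{u_k}$. Its orbits are finite, so $\cl{u_k}$ is algebraic over the fixed field $E_k$. Since $K$ and $\cl{u_k}$ are linearly disjoint over $\CC$, we have $E\cap K\cl{u_k}=KE_k$. This field is finitely generated over $K$, so $E_k$ is finitely generated over $\CC$.

The tower $KE_0\subset KE_0E_1\subset\dots\subset E$ has at most $\log_2[E:K(u_0)]$ strict inclusions. At every other step, each $f\in E_{k+1}$ lies in $KL_-\cap L_+$. Write $f$ as a rational expression in elements of $K$ and $L_-$, and specialize $p_{<k}$ to general complex numbers, keeping $L_+$ fixed. The elements of $K$ go into $K$, and those of $L_-$ go into $\cl{u_k}$. Thus $f\in E\cap K\cl{u_k}=KE_k$. Reversing the chain gives the opposite inclusion.
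\end{proof}

Take $u_k=x(ke_1)$ and $p_k=(y,z,w)(ke_1)$. The number of exceptions is $o(N)$, so there are three consecutive $k$ with $KE_k=KE_{k+1}$. The $E_k$ are function fields of complex projective curves, and each of these three cubes acts by an isomorphism $M_1(y,z,w)$ of curves, defined over $\cl{y,z,w}$. It is not constant, so the genus is at most one. By translation invariance every cube has such an isomorphism, and likewise $M_2(x,z,w)$ and $M_3(x,y,w)$ in the other two directions.

For an argument $q$ of $M_1$ we have the holomorphic vector field
$$
V_q=M_1^{-1}\partial_qM_1=\frac{\wt x_q}{\wt x_x}\,\partial_x .
$$
Condition \eqref{int} for $i=1$ says that $V_z$ depends on $y$ and that $V_y$ depends on $z$. We call $M_1$ \emph{regular} at a valuation if its value is an isomorphism, and \emph{singular} otherwise.

Consider now the cubes $0$ and $e_2$, with inputs $(x,y,z,w)$ and $(x',\wt y,z',w')$, and put $p=(y,z,w,z',w')$. We study $M_1$ and $V_q$ as functions of $y$ by looking at the cube $e_2$. Let $\eta$ be a point over $\cl{z',w'}$ of the target curve of $M_2=M_2(0)$. Call $\eta$ \emph{exceptional} if $M_2^{-1}\eta$ does not depend on $x$. An exceptional point is a zero of $(\partial_xM_2)M_2^{-1}\neq0$. It is therefore also defined over $\cl{x,z,w}$, and so it is constant.

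If $\eta$ is not exceptional, then at $\wt y=\eta$ the value of $y$ depends on $x$. An expansion at $\wt y=\eta$, with $x,x',z,w,z',w'$ frozen, is therefore also an expansion in $x$ at a point
\begin{equation}\label{g}
x=g\in\cl p,\qquad g\ \text{depends on}\ y .
\end{equation}
Here $g\in\cl{y,z,w}$ if and only if $\eta$ is constant.

\begin{lemma}\label{l:branch}
Let $q$ be $z$ or an entry of $w$. As a function of $y$, the field $V_q$ is unbranched at non-exceptional points. It has no pole where $M_1$ is regular.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:chain} to $u_k=(x(ke_1),x(ke_1+e_2))$, with $p_k$ the translates of $p$. To bound the degrees, write $u_0=(s,s')$, $u_N=(\hat s,\hat s')$ and $D=D_{N+1}$. Let $K'$ be the algebraic closure of $K(s)$ in $E'=K(s,s',\hat s')$. The degrees of $E'$ over $K'(s')$ and over $K'(\hat s')$ are at most $\deg_{s'}\hat s'\le D$. The degree $[K':K(s)]$ does not drop when $K$ is extended to $\cl{K,s'}$, so it is at most $\deg_s\hat s'\le D$. Since also $\deg_s\hat s\le D$, both degrees in Lemma \ref{l:chain} are at most $D^3$. Hence $KE_k=KE_{k+1}$ for some $k$, once $N$ is large.

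Let $\nabla$ be the derivative with respect to one entry of $p_k$, with $u_{k+1}$ and all other parameters fixed. It kills $E_{k+1}$ and preserves $K$. So it preserves $KE_k$ and maps $\cl{u_k}$ into $K\cl{u_k}$. We specialize the other $p_j$ and translate back to $k=0$. This gives
\begin{equation}\label{nabla}
\nabla\cl{x,x'}\subset\cl p\,\cl{x,x'} .
\end{equation}
At a non-exceptional point $\eta$, the value of $y$ is transcendental over the other entries of $p$. So all elements on the right of \eqref{nabla} have expansions with integer exponents. For the entry $q'$ of $p$, the derivative $\nabla$ acts on $\cl{x'}$ as $-V_q(\wt y,z',w')$. This proves the first claim.

If $M_1$ is regular at $\eta$, termwise differentiation shows that the exponents of $V_q$ are greater than $-1$, and non-negative if $\eta$ is constant. If $\eta$ is not constant, they are integers by the first claim.
\end{proof}

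If $t$ and $u$ are functions on a curve and $\deg t>0$, we write $h_t(u)=\deg u/\deg t$. This number is unchanged by passing to a covering curve.

\begin{lemma}\label{l:mob}
After a point transformation, every cube acts by M\"obius transformations,
$$
\wt x=M_1(y,z,w)x,\qquad \wt y=M_2(x,z,w)y,\qquad \wt z=M_3(x,y,w)z .
$$
Translations permute the new fields up to constant M\"obius transformations.
\end{lemma}

\begin{proof}
In genus one $M_1$ is regular everywhere. Then $V_z$ has no poles in $y$ by Lemma \ref{l:branch}, contrary to \eqref{int}. So the curves are rational, and it remains to choose them canonically.

Call a non-constant $u\in\cl{x(n)}$ \emph{projective} if each of the two adjacent cubes relates it, by a M\"obius transformation over its own field $\cl{y,z,w}$, to an algebraic function of the field on the opposite face. The three consecutive cubes found above give projective $u$ and $\wt u=M_1u$ on two opposite faces. If projective coordinates are unique up to constant M\"obius transformations, we take them as the new fields.

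Otherwise let $u'$ be projective with non-zero Schwarzian derivative with respect to $u$. Consider the fields $V_q$ of the cube after the face and $(\partial_qM_1)M_1^{-1}$ of the cube before it. They are quadratic in both $u$ and $u'$, so they preserve the Schwarzian quadratic differential. Hence they are multiples of one constant field, which we can take to be $\partial_u$ or $u\partial_u$. In the first case $u'$ is an algebraic solution of an autonomous Riccati equation, and thus a M\"obius function of $u$, which was excluded.

In the second case we can write $\wt u=a(y,z,w)u$. The projective coordinates are then the M\"obius functions of the powers $u^\rho$ with rational $\rho>0$, and similarly for $\wt u$. We select the power with $h_x(u^\rho)=1$. This choice is respected by $M_1$ because $h_x(\wt x)=1$: indeed, $h_x(\wt x)^N=h_{x(0)}(x(Ne_1))$ lies between $D_N^{-1}$ and $D_N$.

In both cases the choice is translation invariant, and we transfer it to the boundary faces by translation.
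\end{proof}

From now on we work with the new fields. Constant M\"obius transformations arising from translations are suppressed in the notation.

\section{Confinement of singularities}

For $m\in\NN e_2+\NN e_3$, the \emph{row} $m$ consists of the cubes $(k,m)=ke_1+m$, and $k$ is the \emph{position} of such a cube. Put $s_m=x(0,m)$, so that
$$
x(k,m)=P_{k,m}s_m,\qquad P_{k,m}=M_1(k-1,m)\cdots M_1(0,m).
$$
We call $y,z,w$ the \emph{side inputs} of a cube, and the initial data other than the $s_m$ the \emph{side data}. Put
$$
A=\cl{\text{side data}},\qquad \Omega_n=\cl{\text{all }s_m,\ \text{side data at positions}<n}.
$$
By triangularity, the side inputs of one row at positions $\ge n$ are algebraically independent over $\Omega_n$. The side inputs of the row $m$ depend on $s_{m'}$ only if $m'<m$ in the product order.

For a valuation $v$ and a M\"obius transformation $P$, put $\delta_v(P)=v(\det P)$, where the matrix is scaled so that the least valuation of an entry is $0$. Thus $P$ is regular if and only if $\delta_v(P)=0$.

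\begin{lemma}\label{l:conf}
Let $r=e_2$ or $r=e_2+e_3$, and let $k_0\ge1$. Let $g$ be a non-constant algebraic function of the side inputs of the cubes $(k,0)$, $k<k_0$. If $r=e_2$, it may also depend on $z(k,r)$ and $w(k,r)$, $k<k_0$. Suppose that $P_{k_0,0}\,g$ is not constant. Then every expansion $v_0$ of $\cl{A,s_0}$ at $s_0=g$ extends to an expansion of $\Omega$ at $s_0=g$ at which all $P_{n,r}$, $n\ge k_0$, are regular.
\end{lemma}

For $r=e_2$ the matrices are defined over $\cl{A,s_0}$, so the choice of the extension is immaterial.

\begin{proof}
We treat $r=e_2$ first, so for $r=e_2+e_3$ we may use the lemma for $e_2$ and $e_3$.

\emph{Step 1: the cubes beyond the singularity.} Let $v$ be any expansion of $\Omega$ at $s_0=g$, and put
$$
\Lambda=\cl{x(k_0,m)\text{ for }m<r,\ \text{side data at positions}\ge k_0}.
$$
The generators have algebraically independent values. Indeed, the value of $x(k_0,0)$ is a non-constant function of earlier side data. If $r=e_2+e_3$, the values of $x(k_0,e_2)$ and $x(k_0,e_3)$ are non-constant M\"obius functions of $s_{e_2}$ and $s_{e_3}$ over $A$.

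So $v$ is trivial on $\Lambda$, and $\Lambda$ contains the side inputs of the cubes $(k,r)$, $k\ge k_0$. For $n\ge k_0$ this has two consequences.
\begin{itemize}
\item[(a)] The number $\delta_v(P_{n,r})$ does not depend on $n$.
\item[(b)] If it is positive, the value of $P_{n,r}$ has rank one, and its image differs from the value of every element of $\Lambda\setminus\Omega_n$.
\end{itemize}
For (b), note that the value of such an element depends on a side datum at a position $\ge n$, whereas the image does not.

\emph{Step 2: the contrary assumption.} Suppose that $P_{k_0,r}$ is singular at all extensions of $v_0$. The expansions at $s_0=g$ form a profinite space, on which $\delta_v(P_{k_0,r})/v(s_0-g)$ is locally constant. By compactness, all expansions agreeing with $v_0$ on some finite extension of $A(s_0)$ are singular. So there are $\varphi\in\cl{A,s_0}$ with $v_0(\varphi)>0$ and $c>0$ such that, for all expansions $v$ at $s_0=g$,
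\begin{equation}\label{bad}
v(\varphi)>0\quad\Longrightarrow\quad\delta_v(P_{n,r})\ge c\,v(s_0-g)\qquad(n\ge k_0).
\end{equation}
Let $l$ be the degree of $\varphi$ over $A(s_0)$. Every expansion at $s_0=g$ is positive on one of the $l$ conjugates of $\varphi$.

For $k\in k_0\NN$ and $j\in\NN$, let $\tau_{k,j}$ be a translation by $(k,jr)$, with $\tau_{0,0}=\mathrm{id}$. Fix a side datum $t$ on which $g$ depends, and put
$$
g_{k,j}=P_{k,jr}^{-1}(\tau_{k,j}g),\qquad h_{k,j}=h_t(g_{k,j}),
$$
where curves are taken over $K_t$. Then $h_{0,0}>0$. We shall prove that
\begin{equation}\label{rec}
h_{n,j+1}\ge\frac{c}{2l}\sum_{k<n}h_{k,j}\qquad(k,n\in k_0\NN,\ n>0).
\end{equation}

\emph{Step 3: counting translated singularities.} Fix $n$ and $j$, and put $s=s_{jr}$. Choose a finite Galois extension of the field of initial data which contains the finitely many elements used below. Let $\Gamma$ be the smooth projective curve over $K_t$ whose function field is the compositum of this extension with $K_t$.

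For $k<n$, let $B_k$ be the divisor of zeros of $g_{k,j}-s$ on $\Gamma$. Since $s\in K_t$, we have $\deg B_k=\deg g_{k,j}$. Extend a point of $B_k$ to a valuation $v$ of $\Omega$. It is trivial on $K_s$, for otherwise $g_{k,j}\in K_s$ would take a value independent of $s$. So $v$ is also an expansion at $s=g_{k,j}$. Since $g_{k,j}\in\Omega_{k+k_0}\setminus\Omega_k$, it is trivial on $\Omega_k$ but not on $\Omega_{k+k_0}$. In particular the divisors $B_k$ are disjoint.

Put $\tau=\tau_{k,j}$. The translated side data do not depend on any $s_{jr+m}$. The matrices $P_{k,jr+m}$ are defined over $\Omega_k$ and hence regular. By triangularity, the translated initial data other than $\tau s_0$ therefore have independent values. Thus $v\circ\tau$ is an expansion at $s_0=g$, with $v(\tau(s_0-g))=v(s-g_{k,j})$. Since $P_{n,(j+1)r}=\tau(P_{n-k,r})P_{k,(j+1)r}$, we get from \eqref{bad} that
\begin{equation}\label{bad2}
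v(\tau\varphi)>0\quad\Longrightarrow\quad\delta_v(P_{n,(j+1)r})\ge c\,v(s-g_{k,j}).
\end{equation}

The group $\mathrm{Gal}(\Omega/K_s(s))$ permutes the points of $\Gamma$ and preserves $B_k$. We have $K_s(s)=K_s(\tau s_0)$, and $\tau A\subset K_s$ is algebraically closed. So the group acts transitively on the images under $\tau$ of the $l$ conjugates of $\varphi$. Hence the part of $B_k$ on which $\tau\varphi$ vanishes has degree at least $\deg B_k/l$.

\emph{Step 4: singularities force coincidences.} Put $P=P_{n,(j+1)r}$ and $\gamma=\tau_{n,j+1}g$. The element $\gamma$ depends on a side datum $t'$ at a position $\ge n$. Take a side datum $t''$ at a position $\ge n+k_0$. Let $\pi$ be an automorphism of $\Omega$ which exchanges $t'$ and $t''$ and fixes all algebraic functions of the other data. It fixes $t$ and $P$. So $g_{n,j+1}=P^{-1}\gamma$ and $P^{-1}(\pi\gamma)$ are distinct maps $\Gamma\to\mathbb P^1$ of equal degree. They have $2\deg g_{n,j+1}$ coincidences, counted with multiplicity.

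Let $v$ satisfy the premise of \eqref{bad2}. Since $\gamma\in\tau(\Lambda\setminus\Omega_{n-k})$, property (b) for $v\circ\tau$ and for $v\circ\pi\circ\tau$ shows that the values of $\gamma$ and $\pi\gamma$ are not in the image of the value of $P$. Hence the adjugate matrix of $P$ takes primitive vectors representing $\gamma$ and $\pi\gamma$ to primitive vectors. The determinant of these two vectors is divisible by $\det P$. So $v$ is a coincidence of multiplicity at least $\delta_v(P)$. Summation over the divisors $B_k$ proves \eqref{rec}.

\emph{Step 5: growth.} Iterating \eqref{rec}, we find for every positive integer $Q$ that
$$
h_{Qjk_0,\,j}\ge h_{0,0}\Big(\frac c{2l}\Big)^j\binom{Qj-1}{j-1}\ge\frac{h_{0,0}}Q\Big(\frac{cQ}{2l}\Big)^j .
$$
For $Q>2l/c$ this grows exponentially in $j$.

On the other hand, $P_{k,jr}$ does not depend on $s_{jr}$. So its degree as a map to $\mathbb P^3$ equals the degree of $P_{k,jr}s_{jr}$. Therefore $h_{k,j}\le h_t(x(k,jr))+h_t(\tau_{k,j}g)$. Here $\tau_{k,j}g$ is an algebraic function of fixed degree of a fixed number of nearby fields. Thus $h_{Qjk_0,j}\le CD_{Cj}$ with $C$ independent of $j$, contrary to zero entropy.
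\end{proof}

\section{Classification on a plane}

\begin{lemma}\label{l:affine}
After a constant M\"obius transformation of each field, $\wt x=ax+f$ with $a,f\in\cl{y,z,w}$, and no finite constant is mapped to a constant. As functions of $y$, the following hold.
\begin{itemize}
\item[(i)] $M_1$ is singular only at constant points, and $\infty$ is the only exceptional point.
\item[(ii)] $V_z=(\omega x+\Psi(y))\partial_x$, where $\omega\in\cl{z,w}$ and $\Psi$ is a non-constant polynomial over $\cl{z,w}$.
\item[(iii)] $V_y$ is rational. Its finite poles are exactly the finite singular points of each branch of $M_1$.
\end{itemize}
\end{lemma}

\begin{proof}
A constant which $M_1$ maps to a constant is a zero of $V_z$, so a face has at most two such points. Call a constant \emph{persistent} if all its later images along the row are constant. All faces of a row have the same number of persistent points, so $M_1$ maps these sets bijectively. Hence every non-persistent value of $s_0$ eventually becomes non-constant and stays so. In particular, the number $k_0$ required in Lemma \ref{l:conf} always exists.

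\emph{Step 1: poles.} Let $\eta$ be non-exceptional, and let $g$ be as in \eqref{g}. If $\eta$ is not constant, then $g\notin\cl{y,z,w}$. Lemma \ref{l:conf} then applies with $k_0=1$, and $M_1(e_2)$ is regular at $\eta$. So all singular points are constant.

If $\eta$ is constant, then $g$ does not depend on $z',w'$, and $P=P_{k_0,e_2}$ is regular. For $q=z$ or an entry of $w$, termwise differentiation shows that $V_q=P^{-1}\partial_{q'}P$ has no pole. Together with Lemma \ref{l:branch}, this shows that all poles and branch points of these $V_q$ are exceptional.

\emph{Step 2: a persistent point exists.} Suppose not. Then every constant value of $s_0$ has become non-constant by some fixed position $j_0$. Regard vector fields as elements of $\mathfrak{sl}_2$, and put
$$
U_j=P_{n,e_2}^{-1}\,\frac{\partial P_{n,e_2}}{\partial z(j,e_2)}=\Ad(P_{j,e_2}^{-1})V_z(j,e_2)\qquad(n>j).
$$
For $j_0\le j<k$, the function $\tr(U_jU_k)\in\cl{A,s_0}$ has no pole at any point $s_0=g$. There are three cases.
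\begin{itemize}
\item If $g$ is constant, the valuation is trivial on the algebraic closure of the field generated by $x(j,0)$ and the side data at positions $\ge j$. This field contains the trace.
\item If $g$ is non-constant and algebraic over the side inputs of the row $0$, then $P_{n,e_2}$ is regular for large $n$ by Lemma \ref{l:conf}. So $U_j$ and $U_k$ have no pole.
\item If $g$ is transcendental over these inputs, all $y(i,e_2)$ have non-constant values, and Step 1 applies.
\end{itemize}
Hence $\tr(U_jU_k)\in A$. Put $U_{j,k}=\Ad(P_{k,e_2})U_j$, which is defined over $\Omega_k$, and
$$
\Theta=\tr\big(U_{j,k}\,(\partial_yV_z)(k,e_2)\big).
$$
Differentiate $\tr(U_jU_k)$ with respect to the inputs $y$ and $z$ of the cube $(k,0)$. We find that $\Theta\wt y_y$ and $\Theta\wt y_z$ lie in $A$. By \eqref{int}, $\wt y_z/\wt y_y$ depends on $x$, so $\Theta=0$. The side inputs of $(k,e_2)$ are independent over $\Omega_k$. Thus $U_{j,k}$ is orthogonal to all complex values of $\partial_yV_z\neq0$.

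Let $S_n(k)\subset\mathfrak{sl}_2(\CC)$ be the space of elements orthogonal to all $U_{j,k}$ with $k-n\le j<k$. Its dimension does not depend on $k\ge n$, is $1$ or $2$, and does not increase with $n$. Choose $n$ with $S_n=S_{n+1}$. For $X\in S_{n+1}(k+1)$, the element $\Ad(M_1(k,e_2)^{-1})X$ is orthogonal to the $U_{j,k}$ which define $S_n(k)$. By the same independence it lies in $S_n(k)\otimes\Omega$. So $M_1$ carries $S_n(k)\otimes\Omega$ onto $S_n(k+1)\otimes\Omega$. Either $S_n(k)$ or its orthogonal complement is spanned by one vector field, and the zeros of this field are persistent. This is a contradiction.

\emph{Step 3: proof of (i) and (ii).} On every row put one orbit of persistent points at $\infty$. Then $\wt x=ax+f$ and $V_z=(\omega x+\Psi)\partial_x$, with $\omega=a_z/a$ and $\Psi=f_z/a$. As a function of $y$, the logarithmic derivative $\omega$ has no pole at a constant point. By Step 1 it has no other poles, so it does not depend on $y$. By \eqref{int}, $\Psi$ does depend on $y$. Hence no finite constant is a zero of $V_z$.

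In the same way $\wt y=by+f^*$, where $b_z/b$ does not depend on $x$. If a finite $\eta$ were exceptional, then $\wt y-\eta=b\,(y-\eta_1(z,w))$, and $\wt y_z/\wt y_y$ would not depend on $x$. So $\infty$ is the only exceptional point, and $\Psi$ is a polynomial by Step 1.

\emph{Step 4: proof of (iii).} Use \eqref{nabla} for the entries $q=y$ and $q=z$ of $p$. On $\cl{x'}$ the derivative $\nabla$ acts as $-(\nabla\wt y)V_y(\wt y,z',w')$, where $\nabla\wt y=\wt y_q-\wt y_x\wt x_q/\wt x_x$. The factor $\nabla\wt y$ has integer exponents at every finite point. If it is non-zero for one of the two choices of $q$, then $V_y$ has no finite branch point, so it is rational.

Otherwise $V_z=(\wt y_z/\wt y_y)V_y$. By (ii) for the second direction, $\wt y_z/\wt y_y$ is a non-constant polynomial in $x$ whose leading coefficient does not depend on $y$. Comparing coefficients, we see that $a_y=0$ and that $V_y$ does not depend on $y$. So $V_y$ is rational in this case too.

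If a branch of $M_1$ is regular at a finite point, the exponents of $V_y$ there exceed $-1$, so there is no pole. If there is no pole, the linear equation $\partial_yM_1=M_1V_y$ shows that every branch is regular.
\end{proof}

Let $\Sigma_{ij}\subset\CC$ be the set of finite singular points of $M_i$ as a function of $x_j$. Let $\wt\Sigma_{ij}$ be the corresponding set for the cube $e_j$. It is a set of values of $\wt x_j$, of the same cardinality.

\begin{lemma}\label{l:plane}
We have $|\Sigma_{12}|=|\Sigma_{21}|=\nu\le2$, and
\begin{equation}\label{plane}
\wt x=\bar\xi+\frac{\kappa(z,w)}{\sigma_{12}(y)}\big(x-\ell(y)\big).
\end{equation}
Here $\ell$ is a polynomial of degree one over $\cl{z,w}$, and $\bar\xi$ is the mean of $\wt\Sigma_{21}$ (zero if $\nu=0$). For $\nu=0,1,2$ respectively,
$$
\sigma_{12}(y)=1,\qquad y-\eta_1,\qquad\sqrt{(y-\eta_1)(y-\eta_2)},
$$
where the $\eta_i$ are the points of $\Sigma_{12}$. If $\nu>0$, the conditions $\wt x\in\wt\Sigma_{21}$ and $\wt y\in\wt\Sigma_{12}$ define the same irreducible curve in the $(x,y)$-plane over $\cl{z,w}$.
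\end{lemma}

We call $\nu$ the \emph{type} of the pair $\{1,2\}$.

\begin{proof}
\emph{Step 1: the common curve.} Take an expansion at $\wt y=\eta\in\wt\Sigma_{12}$. By \eqref{g} and Lemma \ref{l:affine}, Lemma \ref{l:conf} applies with $k_0=2$. Hence
\begin{equation}\label{two}
M_1(e_1+e_2)\,M_1(e_2)\quad\text{is regular.}
\end{equation}
The right factor is singular, and so is the left one. Therefore $y(e_1+e_2)=M_2(e_1)y(e_1)$ has a constant value. As $y(e_1)$ is an independent side datum, $M_2(e_1)$ is singular. So the value of $\wt x$ lies in $\wt\Sigma_{21}$.

The fields $\cl{x,z,w}$ and $\cl{y,z,w}$ are linearly disjoint over $\cl{z,w}$. So this conclusion holds for every pair of branches of $M_1$ and $M_2$. It also holds with the two directions exchanged. Hence the graphs of the functions $y=M_2^{-1}\eta$, $\eta\in\wt\Sigma_{12}$, and the graphs of the functions $x=M_1^{-1}\xi$, $\xi\in\wt\Sigma_{21}$, form the same curve. For any fixed branches, its generic fibres over the two axes are $M_1^{-1}\wt\Sigma_{21}$ and $M_2^{-1}\wt\Sigma_{12}$.

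Each function $X(y)=M_1^{-1}\xi$ satisfies $X_z+\omega X=-\Psi(y)$. So each of its expansions at $y=\infty$ has a pole of order at least one. The function $x$ has $|\Sigma_{12}|$ poles on the curve, whence $|\Sigma_{12}|\ge|\Sigma_{21}|$. By symmetry equality holds. It follows that the functions $X$ have no finite poles and grow linearly at infinity.

\emph{Step 2: the case $\nu\ge1$.} The mean $\ell$ of the $\nu$ functions $X$ is a polynomial of degree at most one, and $\wt x=\bar\xi+a(x-\ell)$. Its degree is one because $\Psi=-\omega\ell-\ell_z$. By Lemma \ref{l:affine}(iii), $\Sigma_{12}$ is the set of finite zeros and poles of $a$.

Let $\nu=1$. Then $a=\kappa(y-\eta_1)^{-\rho}$ with rational $\rho\neq0$. Similarly the multiplier of $M_2$ has an exponent $-\rho^*\neq0$. On the common curve, $\wt x-\xi$ and $\wt y-\eta$ vanish to first order. The multipliers of the two factors in \eqref{two} therefore have orders $\rho\rho^*$ and $-\rho$. Hence $\rho^*=1$, and by symmetry $\rho=1$.

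Let $\nu\ge2$. The $i$-th elementary symmetric function of the $X-\ell=(\xi-\bar\xi)/a$ is a polynomial of degree at most $i$ which vanishes on $\Sigma_{12}$. So it is zero for $i<\nu$. For $i=\nu$ it is non-zero, since the $\xi$ are distinct. Thus $a^{-\nu}$ is proportional to $\Pi(y)=\prod(y-\eta_i)$. Writing the equation of the common curve in both ways, we get
\begin{equation}\label{fermat}
(x-\ell(y))^\nu-c\,\Pi(y)=\gamma\big((y-\ell^*(x))^\nu-c^*\Pi^*(x)\big)
\end{equation}
with non-zero $c,c^*,\gamma\in\cl{z,w}$. Suppose that $\nu\ge3$ and apply $\partial_x\partial_y$. This gives $y-\ell^*=\beta(x-\ell)$ and $\gamma=\beta^{-\nu}$ for some $\beta\in\cl{z,w}$. Then \eqref{fermat} reduces to $c\,\Pi(y)=\gamma c^*\Pi^*(x)$, which is impossible. So $\nu=2$, and the curve is an irreducible conic.

\emph{Step 3: the case $\nu=0$.} Now $a_y=0$ and $f$ is a polynomial in $y$, and similarly for $\wt y$. On the plane $n_3=0$ the inputs $z,w$ are initial data. So the fields $x,y$ there are polynomials in $t=y(0)$ over $K_t$.

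The expression $\wt x_z-\omega\wt x=a\,(f/a)_z$ is a polynomial in $y$, non-constant by \eqref{int}. Differentiation with respect to $z$ does not raise the degree in $t$. Hence $\deg\wt x\ge\deg y$, and likewise $\deg\wt y\ge\deg x$. If $f$ is not linear in $y$, then one of $x(n)$, $x(n+e_1)$ has degree at least $2\deg y(n)$. The same then holds for one of $y(n+e_2)$, $y(n+e_1+e_2)$, and the degrees grow exponentially. So $f$ is linear.
\end{proof}

\section{Classification on a cube}

\begin{lemma}\label{l:cube}
After a constant affine change of each field, one of the following holds on all cubes.
\begin{itemize}
\item[(I)] $\wt x_i=\lambda_i\Delta/(x_jx_k)$ with $\Delta=c_0+c_1x_1+c_2x_2+c_3x_3$. The coefficients lie in $\cl w$, $c_1=1$, and only $c_0$ may vanish.
\item[(II)] $\wt x_i=\pm(x_i+x_jx_k)\big/\sqrt{(1-x_j^2)(1-x_k^2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l:plane}, the multiplier of $M_i$ has the form $\mu_i(w)/(\sigma_{ij}(x_j)\sigma_{ik}(x_k))$. If both $\{i,j\}$ and $\{i,k\}$ have type $0$, then $\wt x_i-\mu_ix_i$ is a polynomial of degree one in each of $x_j,x_k$. It contains the monomial $x_jx_k$, by \eqref{int}.

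\emph{Step 1: not all types are $0$.} Otherwise all fields are polynomials in $t=x(0)$ over $K_t$. Differentiate $\wt x_i$ with respect to the initial value of the line of $x_k$. This shows that $\deg\wt x_i\ge\deg x_j$ for $j\neq i$. So the inputs $y$ and $z$ of the cube $n+e_2+e_3$ have degree at least $\deg x(n)$. Then $x$ or $\wt x$ on this cube has degree at least $2\deg x(n)$, and the degrees grow exponentially.

\emph{Step 2: a surface is contracted to a point.} Let $\{1,2\}$ be any pair of positive type. As $z$ varies, the curve of Lemma \ref{l:plane} sweeps out a surface $Z$ over $\cl w$. On $Z$ the outputs $\wt x=\xi$ and $\wt y=\eta$ are constant. Since $V_y$ depends on $z$, we have $\ell_z\neq0$ in \eqref{plane}. So any two of $x,y,z$ are independent on $Z$.

We claim that $\wt z$ also has a constant value $\zeta$ on $Z$. Otherwise Lemma \ref{l:conf} applies in the third direction with $k_0=1$. It gives an expansion along $Z$ at which $M_3(e_1+e_2)$ is regular. By \eqref{plane}, the inputs $x$ and $y$ of the cube $e_1+e_2$ both have poles. So the multiplier of $M_3$ tends to zero, unless $\{1,3\}$ and $\{2,3\}$ have type $0$. In that case the monomial $xy$ gives $M_3$ a pole. This proves the claim.

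\emph{Step 3: no pair has type $2$.} The surface $Z$ is given by each of the equations $x=M_1^{-1}\xi$, $y=M_2^{-1}\eta$, $z=M_3^{-1}\zeta$. Their right-hand sides are polynomials of degree one in each variable. The three equations are irreducible, hence proportional. So $Z$ is a plane $\Delta=0$, and
$$
\wt x-\xi=\frac{\lambda_1\Delta}{\sigma_{12}\sigma_{13}},\qquad
\wt y-\eta=\frac{\lambda_2\Delta}{\sigma_{21}\sigma_{23}},\qquad
\wt z-\zeta=\frac{\lambda_3\Delta}{\sigma_{31}\sigma_{32}}.
$$
If $\sigma_{13}=1$, then $\wt x_z/\wt x_x=c_3$, contrary to \eqref{int}. Likewise $\sigma_{23}\neq1$. So all types are $1$, and the surfaces of the other two pairs are planes as well. The only level surface of $\wt x$ or of $\wt y$ which is a plane is $Z$, so the three surfaces coincide. Hence each face carries a single finite singular point. Moving it to $0$ gives (I).

\emph{Step 4: some pair has type $2$.} Let it be $\{1,2\}$. On $Z$ we have $x=\ell(y)+c\,\sigma_{12}(y)$ with $0\neq c\in\cl{z,w}$. Suppose that $M_3^{-1}\zeta$ is linear in $y$, so that $z=\alpha y+\beta$ on $Z$ with $\alpha,\beta\in\cl{x,w}$ and $\alpha\neq0$. Then $\sigma_{12}((z-\beta)/\alpha)$ lies in $\cl{x,w}\cl{z,w}$. Its two branch points $z=\alpha\eta_i+\beta$ are therefore independent of $x$. So are $\alpha$ and $\beta$, which contradicts the independence of $y$ and $z$ on $Z$. Hence $\{2,3\}$ has type $2$, and $\zeta$ is not the mean of $\wt\Sigma_{23}$. The same holds for $\{1,3\}$.

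Write \eqref{plane} for the pairs $\{1,2\}$ and $\{1,3\}$:
$$
\wt x=\bar\xi+a(x-\ell)=\bar\xi'+a(x-\ell').
$$
Applying $\partial_y^2\partial_z^2$ to $\ell-\ell'=(\bar\xi-\bar\xi')/a$, we find $\bar\xi=\bar\xi'$. So $\ell_1=\ell=\ell'$ is a polynomial of degree one in each of $y,z$. The same holds in the other directions. Thus $Z$ is the zero set of each of the three irreducible polynomials
$$
(x_i-\ell_i)^2-\gamma_i\,\sigma_{ij}^2\sigma_{ik}^2,\qquad 0\neq\gamma_i\in\cl w,
$$
and these polynomials are proportional.

Normalize $y$ and $z$ so that $\sigma_{12}^2=y^2-1$ and $\sigma_{13}^2=z^2-1$. In the first polynomial, the coefficients of $y^2$ and of $z^2$ must be independent of $x,y,z$. This forces $\ell_1=\alpha yz+\beta$ and $\gamma_1=\alpha^2$. With $X=(\beta-x)/\alpha$, the equation of $Z$ becomes
$$
X^2+y^2+z^2+2Xyz=1 .
$$
Its discriminant in $y$ is proportional to $(X^2-1)(z^2-1)$. Hence $\Sigma_{21}=\{\beta\pm\alpha\}$. In particular $\alpha$ and $\beta$ are constant, and we may take $X=x$. Then all $\Sigma_{ij}$ equal $\{\pm1\}$, and $\ell_i=-x_jx_k$.

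Normalize the inputs of every cube in this way. We obtain the formulas (II) with factors $\mu_i$ in place of the signs. On $Z$ we have $\wt x_i^{\,2}=\mu_i^2$, so $\mu_1^2=\mu_2^2=1$. The surface of the pair $\{1,3\}$ is then $Z$ again, and so $\mu_3^2=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
We show that the fields $x_1,x_2,x_3$ can be rescaled to a solution of \eqref{ST} in case (I) and of \eqref{Dar} in case (II). This proves Theorem \ref{th1}. It also shows that $F_1,F_2,F_3$ do not depend on $w$, which is Theorem \ref{th2}.

Put $\one=e_1+e_2+e_3$. Apply Lemma \ref{l:conf} with $r=e_2+e_3$ and $k_0=2$. It gives an expansion along the surface $Z$ of the cube $0$ at which
\begin{equation}\label{fin}
x_1(\one+e_1)\quad\text{has a finite value.}
\end{equation}

\emph{Case (I).} Put $\theta=\Delta(0)$. In terms of $\theta$, the fields $x_i(e_i)$ have order $1$, the fields $x_j(e_i+e_j)$ have order $-1$, and $x_k(\one)=O(\theta)$. So \eqref{fin} requires $\Delta(\one)=O(\theta^2)$. In particular $c_0=0$. Put
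$$
p_{ik}=\frac{c_kx_k}{c_jx_j+c_kx_k}\quad\text{on the cube }e_i,\qquad\text{so that}\quad p_{ij}+p_{ik}=1 .
$$
Modulo $\theta^2$ we have
$$
\frac1{x_j(e_i+e_j)}=\frac{x_i(e_i)\,p_{ik}}{\lambda_j(e_i)c_k(e_i)},\qquad
x_k(\one)=\Big(\frac{\lambda_kc_i}{x_j}+\frac{\lambda_kc_j}{x_i}\Big)(e_i+e_j).
$$
Summing over the six permutations, we obtain
$$
\Delta(\one)=\sum_{(i,j,k)}\frac{c_k(\one)\,\lambda_k(e_i+e_j)\,c_i(e_i+e_j)}{c_k(e_i)\,\lambda_j(e_i)}\;x_i(e_i)\,p_{ik}+O(\theta^2).
$$
The quantities $p_{12},p_{23},p_{31}$ are independent over the inputs of the cube $0$ and over all $w(n)$. Hence, for each $i$, the two fractions in this sum are equal.

The tuples $w(n)$ of different cubes are independent, so the ratios $c_k(\one)/c_j(\one)$ are constant. Rescale the inputs of every cube so that all $c_i=1$. By the same independence the $\lambda_k$ are constant, and
\begin{equation}\label{flat}
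\lambda_k(n)\lambda_k(n+e_j)=\lambda_j(n)\lambda_j(n+e_k)
\end{equation}
holds at $n=e_i$.

The remaining freedom is $x_i(n)\mapsto\chi(n)x_i(n)$, which multiplies $\lambda_i(n)$ by $\chi(n)\chi(n+e_i)$. It preserves \eqref{flat}, so \eqref{flat} holds for all $n$ by translation invariance. But \eqref{flat} is the compatibility condition of the equations $\chi(n)\chi(n+e_i)\lambda_i(n)=1$. Solving them, we arrive at \eqref{ST}.

\emph{Case (II).} Choose the roots $\sigma_i$ on the initial faces and a root $R$ on each cube. Define the other $\sigma_i$ by the second equation of \eqref{Dar}. This is legitimate, since $1-\wt x_i^{\,2}=R^2/(\sigma_j^2\sigma_k^2)$. Then
$$
\wt x_i=\varepsilon_i(n)\,\frac{x_i+x_jx_k}{\sigma_j\sigma_k},\qquad\varepsilon_i(n)=\pm1 .
$$

We follow the singularity through the block of cubes $\{0,1\}^3$. On $Z=\{R=0\}$ we have $\prod(x_i+x_jx_k)=\prod(1-x_i^2)$. So the fields $x_i(e_i)$ have values $\xi_i=\pm1$ with $\xi_1\xi_2\xi_3=\varepsilon_1(0)\varepsilon_2(0)\varepsilon_3(0)$.

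On the cube $e_i$, the value of $R^2$ is $-(x_j+\xi_ix_k)^2$. The roots $\wt\sigma_j$ and $\wt\sigma_k$ have poles. The ratios $\wt x_j/\wt\sigma_j$ and $\wt x_k/\wt\sigma_k$ have values $\pm\sqrt{-1}$, with product $-\xi_i\varepsilon_j(e_i)\varepsilon_k(e_i)$.

On the cube $e_i+e_j$, the output $x_k(\one)$ has the same value as $\varepsilon_k\,(x_i/\sigma_i)(x_j/\sigma_j)$. So the three fields $x_k(\one)$ have values $\pm1$, and the product of these values is $-\varepsilon$, where
$$
\varepsilon=\prod_{i=1}^3\varepsilon_i(0)\,\varepsilon_i(e_j)\,\varepsilon_i(e_k)\,\varepsilon_i(e_j+e_k).
$$
Now \eqref{fin} requires that $x_1+x_2x_3$ has the value $0$ on the cube $\one$. Hence $\varepsilon=1$. The same argument applies to every translated block.

Choose signs $\chi_i(n)$ with $\chi_i(n+e_i)=\varepsilon_i(n)\chi_i(n)$. The product of $\chi_1\chi_2\chi_3$ over the eight cubes of any block is $1$. Therefore $\chi_1\chi_2\chi_3$ is a product of three sign functions, the $i$-th of which does not depend on $n_i$. Absorbing the $i$-th factor into $\chi_i$, we achieve $\chi_1\chi_2\chi_3=1$. Then the fields $\chi_ix_i$ satisfy \eqref{Dar}.
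\end{proof}

\section{Conclusions}

For algebraic maps with three interacting fields, Theorems \ref{th1} and \ref{th2} show that slow growth alone singles out the two classical 3D systems and excludes genuinely higher-dimensional ones. In this class, therefore, the shortage of integrable examples is not caused by the requirement of consistency. In dimension three there is also a gap: the degrees grow at most linearly or the entropy is positive.

The theorems say nothing about maps in which no three fields interact. These include linear maps, as well as maps of Hirota type with a vanishing derivative $\partial F_i/\partial x_i$. Their classification by entropy remains open. So does the case of several fields per facet, where an analogue of Lemma \ref{l:mob} is the first thing missing.

\end{document}
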